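\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Random-Order Bin Covering Through Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin covering (Assmann et al.; J.~Algorithms 1984), in which items with sizes in $(0,1]$ are assigned to bins upon arrival so that as many bins as possible receive a total size of at least $1$. In adversarial order, the best deterministic competitive ratio is $1/2$. In random order, earlier work bounds the ratios of particular heuristics (Christ, Favrholdt, and Larsen; TCS 2014; Fischer and R\"oglin; LATIN 2016) but does not determine what online algorithms can achieve in general.

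We show that the optimal asymptotic random-order ratio is $1$. Our algorithm is deterministic, runs in polynomial time, and does not know the number of items. In expectation, it covers $\OPT-O(\sqrt{\OPT}\log^2\OPT)$ bins. The loss depends neither on the number of items nor on how small they are.

When the number of items is known, we determine the optimal loss up to a constant factor: It is $\Theta(\sqrt{\OPT})$. The impossibility holds for randomized algorithms and needs only three item sizes.
\end{abstract}

\section{Introduction}

In the bin-covering problem, we are given $n$ items with sizes in $(0,1]$ and an unlimited supply of bins. A bin is \emph{covered} if the items in it have total size at least $1$, and the task is to cover as many bins as possible. In the online version, each item has to be put into a bin for good before the next one is revealed. The problem goes back to Assmann et al.~\cite{AJKL84}, who observe that Dual Next Fit, which fills one bin at a time, covers about half of the optimal number $\OPT$ of bins. By a result of Csirik and Totik~\cite{CT88}, no deterministic online algorithm has a better asymptotic competitive ratio.

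Worst-case analysis therefore gives no reason to prefer any algorithm over the most naive one. A standard remedy, which Kenyon~\cite{Kenyon96} introduced for bin packing, is to let the adversary choose the items but not their order. The \emph{random-order ratio} of an algorithm is the worst-case ratio between the expected number of bins that it covers in a uniformly random order and $\OPT$, as $\OPT\to\infty$.

Christ, Favrholdt, and Larsen~\cite{CFL14} apply this measure to bin covering. They show that the Dual Harmonic algorithms still have ratio $1/2$ and that Dual Next Fit has ratio at most $4/5$. Fischer and R\"oglin~\cite{FR16} lower the latter bound to $2/3$. To the best of our knowledge, the best achievable ratio for arbitrary item sizes has remained open.

We show that it is $1$, even for deterministic polynomial-time algorithms that do not know $n$. This makes the additive loss $\OPT-\E[\ALG]$ the quantity of interest. We determine it up to a polylogarithmic factor when $n$ is unknown and up to a constant factor when $n$ is known.

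\subsection{Related Work}

For offline bin covering, Csirik, Johnson, and Kenyon~\cite{CJK01} give an asymptotic approximation scheme, and Jansen and Solis-Oba~\cite{JS03} give a fully polynomial one. The former paper also studies online algorithms for i.i.d.\ items from discrete distributions. For such inputs, Fischer and R\"oglin~\cite{FR16} show that Dual Next Fit does strictly better than $1/2$. Berg and Kamali~\cite{BK24} obtain near-optimal online algorithms when the sizes come from a fixed finite set and their frequencies are predicted. Boyar et al.~\cite{BFKL21} consider adversarial order with advice.

More is known about bin \emph{packing}. Asymptotically optimal algorithms for i.i.d.\ items are due to Rhee and Talagrand~\cite{RT93} and, with ratio $1+\eps$ in polynomial time, to Ayyadevara et al.~\cite{ADKS22}. For random order, Fischer~\cite{Fischer19} gives a randomized algorithm with ratio $1+\eps$. When $n$ is known, Liu and Li~\cite{LL21} obtain a loss of $O(\sqrt n)$, and a recent preprint~\cite{Packing26} obtains ratio $1$. A recurring idea in this line of work, which we adopt, is to solve the problem on past items and to let future items take their places. Phases of doubling length are also a common device in random-order algorithms (e.g.,~\cite{Kleinberg05}).

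Our proofs draw on three further ideas. The rounding in Lemma~\ref{lem:round} follows the iterated grouping of Karmarkar and Karp~\cite{KK82}. Very small items are treated as a fluid, as in the offline schemes~\cite{CJK01,JS03}. Finally, the use of up-right matchings to analyze online packing is due to Karp, Luby, and Marchetti-Spaccamela~\cite{KLM84} and Shor~\cite{Shor86}; see Leighton and Shor~\cite{LS89} for tight bounds. Lemma~\ref{lem:stair} is a coarse estimate of this kind in which the error is independent of the number of points.

\subsection{Our Contribution}

A natural plan is to compute a good cover of the first $m$ items, to regard each of them as a \emph{slot}, and to put each of the next $m$ items into the largest empty slot that is no larger than the item. About $\sqrt m$ slots then stay empty. In bin packing an empty slot is harmless, but in bin covering it may cost a whole bin, however tiny the slot is. Since $m$ can be arbitrarily large compared to $\OPT$, this argument yields nothing. Nor can we ignore small items just because their total size is small: With $t$ items of size $1-\delta$ and $t$ items of size $\delta$, doing so halves the optimum for arbitrarily small $\delta>0$.

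We therefore replace the cover by a slightly smaller \emph{template}, which leaves a fraction $\eps$ of the items above \emph{every} size threshold unused. The shortage of items, as a function of the threshold, then is a random walk with negative drift. Only $O(1/\eps)$ slots stay empty in expectation, independently of $m$. To build a template at a cost that is also independent of $m$, we keep slots only for the $R$ largest items, where $R$ is polynomial in $\OPT$, and treat the other items as a fluid. It matters that this cutoff is a rank and not a size. It guarantees many spare items that are at least as large as any fluid item, and these pay for the overshoot that occurs when the fluid is distributed.

If $n$ is known, these ideas give a loss of $O(\sqrt{\OPT})$. Otherwise, the input may end while all bins of the template are half full. We then use many copies of a small template, release them one after the other, and keep empty slots available for later items. A chaining argument shows that this costs only a polylogarithmic factor (Theorem~\ref{thm:main}).

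Lastly, we show that a loss of $\Omega(\sqrt{\OPT})$ cannot be avoided (Theorem~\ref{thm:known}). In the hard instance, about $\sqrt n$ rare items should either share bins or be kept apart. Which choice is right depends on a fluctuation among the other items that is revealed too late.

\section{Preliminaries}

An instance is a multiset $I$ of $n$ items, which we identify with their sizes. For a multiset $X$ of items, let $\size(X)$ be its total size, and let $\OPT(X)$ be the maximum number of bins that it can cover. We write $\OPT=\OPT(I)$ and assume $\OPT\ge2$. Since Dual Next Fit puts a total size of less than $2$ into each covered bin,
\begin{equation}\label{eq:size}
\OPT\le\size(I)\le 2\,\OPT+1 .
\end{equation}
The items arrive in uniformly random order, and $\ALG$ denotes the number of bins covered by the online algorithm under consideration. To \emph{discard} an item means to put it into an extra bin that we do not count. We write $\log$ for the logarithm to base $2$. All constants in $O(\cdot)$ are absolute.

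For $s>0$ and $a\ge0$, define
\[
N_X(s):=|\{x\in X: x\ge s\}|\qquad\text{and}\qquad V_X(a):=\sum_{x\in X}\min\{x,a\}=\int_0^aN_X(s)\,ds .
\]
We allow $s>1$, in which case $N_X(s)=0$. All maxima over thresholds below are therefore nonnegative.

A \emph{configuration} of $X$ is a set of items of $X$ with total size at least $1$. A \emph{fractional cover} of $X$ assigns nonnegative weights to configurations so that the configurations containing any one item have total weight at most $1$. Its \emph{value} $\kappa$ is the sum of all weights, and $\kappa\le\size(X)$. The separation problem for the dual linear program is a minimum-knapsack problem, which has a fully polynomial approximation scheme. By the standard method of approximate separation~\cite{KK82,Jansen03}, we can thus find a $(1-1/|X|)$-approximate fractional cover in polynomial time. Its value satisfies
\begin{equation}\label{eq:kappa}
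\OPT(X)-1\le\kappa\le\size(X).
\end{equation}
If running time is of no concern, an optimal integral cover can be used instead.

We use the following three results.
\begin{itemize}
\item[(F1)] (Hoeffding~\cite[Theorem~4]{Hoeffding63}) Let $S$ and $S'$ be the sums of $r$ draws from a finite population without and with replacement, respectively. Then $\E[g(S)]\le\E[g(S')]$ for every convex $g\colon\mathbb R\to\mathbb R$.
\item[(F2)] (Kingman~\cite{Kingman62}) If a random walk starts at $0$ and has i.i.d.\ increments with mean $-d<0$ and variance $\sigma^2$, then its supremum has expectation at most $\sigma^2/(2d)$.
\item[(F3)] (Chatterjee~\cite[Proposition~1.1]{Chatterjee07}) Let $Y=\sum_{i=1}^nc_{i,\pi(i)}$, where all $c_{i,r}\in[0,1]$ and $\pi$ is a uniformly random permutation. Then $\Pr[|Y-\E Y|\ge t]\le2\exp(-t^2/(4\E Y+2t))$ for all $t>0$. In particular, for all $x>0$,
\[
\Pr\bigl[Y\le\E Y-2\sqrt{x\,\E Y}-2x\bigr]\le2e^{-x}.
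\]
\end{itemize}

\section{Reaching Ratio $1$ for Unknown $n$}\label{sec:main}

We begin with the algorithm. It is built from the following objects.

\begin{definition}[Template]
A \emph{template} $T$ consists of a finite list of configurations, possibly with repetitions, and a number $a\ge0$, its \emph{grain}. In each configuration, the elements larger than $a$ are called \emph{slots}, and the total size of the other elements is called the \emph{demand}. We write $N_T$ and $V_T$ for the functions $N$ and $V$ of the multiset union of all configurations in the list.
\end{definition}

To \emph{run} a template $T$ on consecutive blocks $B_1,\dots,B_J$ of items, we set up $J$ copies of $T$, with one new bin for each configuration in each copy. The bins are ordered by copy. The slots of the $i$-th copy are \emph{released} immediately before block $B_i$ starts. An arriving item $x$ is handled as follows.
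\begin{itemize}
\item If there is an empty released slot of size at most $x$, then $x$ \emph{fills} a largest such slot and goes into the bin of that slot.
\item Otherwise, $x$ is \emph{poured}: It goes into the first bin, among those of all $J$ copies, whose poured items have total size less than its demand. If there is no such bin, $x$ is discarded.
\end{itemize}
A bin is covered once all its slots are filled and its demand is met.

Algorithm~\ref{alg} works in phases of doubling length and runs one template per phase. The template is specified in Lemma~\ref{lem:struct} below. Note that $K$ divides $m$, because both are powers of two and $K^2\le m$. Also, $K\ge256$ implies $1/K\le\eps\le1/4$.

\begin{algorithm}[ht]
Discard the first item\;
\For{$m=1,2,4,\dots$ until the input ends}{
  Let $A$ be the multiset of the first $m$ items\;
  \eIf{$\size(A)<2^{16}$}{
    Discard the next $m$ items\;
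  }{
    Let $K$ be the largest power of two with $K^2\le\size(A)$\;
    Set $J:=K$ and $\eps:=(\log K)^2/K$\;
    Compute a fractional cover of $A$ that satisfies~\eqref{eq:kappa}\;
    Compute from it the template $T$ of Lemma~\ref{lem:struct} with $X=A$, $p=1/J$, and $\eps$\;
    Run $T$ on the next $m$ items, split into $J$ blocks of $m/J$ items\;
  }
}
\caption{Template algorithm}\label{alg}
\end{algorithm}

We first record that a small relative slack absorbs the fluctuations of a random subset at all thresholds simultaneously.

\begin{lemma}\label{lem:drift}
Let $Y$ be a uniformly random subset of $pn$ items of $I$, and let $\eps>0$. Then
\[
\E\Bigl[\max_{s>0}\bigl(N_Y(s)-(1+\eps)pN_I(s)\bigr)\Bigr]\le\frac1{2\eps}
\qquad\text{and}\qquad
\E\Bigl[\max_{s>0}\bigl((1-\eps)pN_I(s)-N_Y(s)\bigr)\Bigr]\le\frac1{2\eps}.
\]
\end{lemma}
\begin{proof}
We may assume $p>0$. Sort $I$ by nonincreasing size, and let $\chi_r$ indicate whether the $r$-th item belongs to $Y$. Set $\xi_r:=\chi_r-(1+\eps)p$ for the first claim and $\xi_r:=(1-\eps)p-\chi_r$ for the second. Let $S_r:=\xi_1+\dots+\xi_r$ and $M_r:=\max\{0,S_1,\dots,S_r\}$. It suffices to bound $\E[M_n]$.

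We use Kac's identity~\cite{Kac54}, $\E[M_n]=\sum_{r=1}^n\E[S_r^+]/r$, which only needs the $\xi_r$ to be exchangeable. Indeed, if $S_r\le0$, then $M_r=M_{r-1}$. If $S_r>0$, then $M_r=\xi_1+\max\{0,\xi_2,\dots,\xi_2+\dots+\xi_r\}$, and on this event the last maximum has the same expectation as $M_{r-1}$. So $\E[M_r-M_{r-1}]=\E[\xi_1\mathbf 1_{S_r>0}]=\E[S_r^+]/r$.

By (F1), no term $\E[S_r^+]$ decreases if we make the $\chi_r$ independent. For independent $\chi_r$, the increments have mean $-\eps p$ and variance at most $p$. Kac's identity and (F2) then bound the sum by $1/(2\eps)$.
\end{proof}

\subsection{Structural Lemma}

The following deterministic statement is the core of the analysis. It says that a cover of $X$ can be reproduced online from any blocks that contain enough items above each threshold. The number of items does not appear in the loss.

\begin{lemma}\label{lem:struct}
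Let $X$ be a multiset of items with $\size(X)\ge1$, let $p\in(0,1]$ and $\eps\in(0,1/4]$, and set $R:=\lceil2\size(X)/(\eps p)\rceil$. From a fractional cover of $X$ of value $\kappa$, one can compute in polynomial time a template $T$ with the following property.

Suppose that $T$ is run and that blocks $B_1,\dots,B_j$ have been completed, where $jp\le1$. Let $Z\ge0$ be such that
\begin{equation}\label{eq:supply}
\sum_{i=1}^jN_{B_i}(s_i)\ \ge\ (1-2\eps)\,p\sum_{i=1}^jN_X(s_i)-Z
\end{equation}
holds for every sequence $s_1\ge\dots\ge s_j>0$ that is constant or satisfies $N_X(s_j)<R$. Then the number of covered bins is at least
\[
(1-3\eps)\,jp\kappa-O(j\log^2R)-Z .
\]
\end{lemma}

We fix the grain $a$ as the size of the $R$-th largest item of $X$, or as $a=0$ if $|X|<R$. In both cases,
\begin{equation}\label{eq:grain}
N_X(s)<R\quad\text{for all }s>a\qquad\text{and}\qquad V_X(a)\ge Ra .
\end{equation}
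The proof of Lemma~\ref{lem:struct} needs three auxiliary lemmata. The first constructs the template, the second deals with the slots, and the third deals with the demands.

\begin{lemma}\label{lem:round}
For every $q\in(0,1]$, one can compute in polynomial time a template $T$ with grain $a$ and $k$ configurations such that
\[
q\kappa-O(\log^2R)\le k\le q\kappa,\qquad V_T(a)\le qV_X(a),\qquad N_T(s)\le qN_X(s)\quad\text{for all }s>a .
\]
\end{lemma}
\begin{proof}
Call the sizes larger than $a$ that occur in $X$ \emph{slot sizes}. There are fewer than $R$ of them, and it suffices to ensure the last inequality for these. For a nonnegative vector $z$ indexed by configurations, write
\[
|z|:=\sum_Cz_C,\qquad V_z:=\sum_Cz_CV_C(a),\qquad N_z(s):=\sum_Cz_CN_C(s).
\]
Given $d$ linear functions of $z$, Carath\'eodory's theorem provides a nonnegative vector that has the same $d$ values, has at most $d$ nonzero entries, and vanishes wherever $z$ does. We call this \emph{sparsifying} $z$.

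Start with $q$ times the fractional cover. Sparsify it, preserving $|z|$, $V_z$, and $N_z(s)$ for all slot sizes $s$. The result has at most $R+1$ nonzero entries and satisfies $|z|=q\kappa$, $V_z\le qV_X(a)$, and $N_z(s)\le qN_X(s)<R$ for all slot sizes $s$. Let $\lambda:=\lceil\log R\rceil$. Starting from the empty template, repeat the following steps.
\begin{enumerate}
\item For each $C$, add $\lfloor z_C\rfloor$ copies of $C$ to $T$ and subtract $\lfloor z_C\rfloor$ from $z_C$. Let $f$ be the number of nonzero entries left, so that $|z|\le f$. If $f\le12+8\lambda$, stop. Otherwise set $\delta:=8\lambda/f\le1$.
\item Call a slot size $s$ \emph{rare} if $N_z(s)<1$. Group the other slot sizes by the value of $\lfloor\log_{1+\delta}N_z(s)\rfloor$, and call the smallest size in each group its \emph{leader}.
\item Obtain $z'$ from $z$ by setting the entry of each configuration that contains a rare size to zero and dividing the other entries by $1+\delta$. Sparsify $z'$, preserving $|z'|$, $V_{z'}$, and $N_{z'}(g)$ for all leaders $g$. Call the result $z''$, and continue with $z''$ in place of $z$.
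\end{enumerate}

We claim that $V_{z''}\le V_z$ and $N_{z''}(s)\le N_z(s)$ for all slot sizes $s$. The first inequality is clear. If $s$ is rare, then so are all larger slot sizes, and $N_{z''}(s)=0$. Otherwise, let $g\le s$ be the leader of its group. Then
\[
N_{z''}(s)\le N_{z''}(g)=N_{z'}(g)\le\frac{N_z(g)}{1+\delta}\le N_z(s).
\]
Hence $V_T(a)+V_z$, $N_T(s)+N_z(s)$, and $k+|z|$ never increase during the process. This gives the three upper bounds in the lemma.

There are at most $1+\ln R/\ln(1+\delta)\le1+2\lambda/\delta=1+f/4$ groups. So $z''$ has at most $f/4+3\le f/2$ nonzero entries, and there are $O(\log R)$ rounds. The entries set to zero in Step~3 sum to less than $1$, as can be seen from $N_z(s)<1$ for the smallest rare size $s$. The division loses at most $\delta f=8\lambda$. When the process stops, $|z|\le12+8\lambda$. In total, $k\ge q\kappa-O(\log^2R)$.
\end{proof}

\begin{lemma}\label{lem:slots}
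Suppose that a template $T$ with grain $a$ is run. After block $B_j$, the number of empty released slots is at most
\[
\max_{s_1\ge\dots\ge s_j>a}\ \sum_{i=1}^j\bigl(N_T(s_i)-N_{B_i}(s_i)\bigr).
\]
\end{lemma}
\begin{proof}
Let $U_i(s)$ be the number of empty released slots of size at least $s$ at the end of block $B_i$, and let $U_0(s)=0$. We claim that for all $i\ge1$ and $s>a$ there is some $s'\ge s$ with
\begin{equation}\label{eq:recursion}
U_i(s)\le U_{i-1}(s')+N_T(s')-N_{B_i}(s').
\end{equation}
If $U_i(s)=0$, take $s'=\max\{s,2\}$. Otherwise, let $s'$ be the size of a smallest slot counted by $U_i(s)$, so that $U_i(s)=U_i(s')$. This slot was released and empty throughout block $B_i$. Every item of $B_i$ of size at least $s'$ therefore filled a slot of size at least $s'$. At the start of the block, $U_{i-1}(s')+N_T(s')$ such slots were released and empty, and \eqref{eq:recursion} follows.

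Now choose $s>a$ no larger than any slot, and apply~\eqref{eq:recursion} for $i=j,j-1,\dots,1$, each time to the threshold obtained in the previous step.
\end{proof}

\begin{lemma}\label{lem:demands}
Suppose that a template $T$ with grain $a$ and $k$ configurations is run. If
\[
\sum_{i=1}^jV_{B_i}(a)\ge j\,\bigl(V_T(a)+ak\bigr),
\]
then all demands in the first $j$ copies are met after block $B_j$.
\end{lemma}
\begin{proof}
If $a=0$, all demands are zero, so let $a>0$. Let $T$ have $\sigma$ slots and total demand $D$. Then $V_T(a)=a\sigma+D$. Call $\min\{x,a\}$ the \emph{truncated size} of item $x$. At most $j\sigma$ items have filled a slot, so the poured items have total truncated size at least $j(D+ak)$.

Assume that one of the first $jk$ bins has an unmet demand. Then all poured items went into these $jk$ bins. A bin only receives a poured item while its demand is unmet. The truncated size poured into it is thus strictly less than its demand plus $a$. Summing over the $jk$ bins gives less than $j(D+ak)$, a contradiction.
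\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Let $T$ be the template of Lemma~\ref{lem:round} for $q:=(1-3\eps)p$, and let $k$ be its number of configurations. It suffices to show that at least $jk-Z$ bins are covered. Since $jk\le jp\kappa\le\size(X)$, we may assume $j\ge1$ and $Z\le\size(X)$.

By~\eqref{eq:grain}, Inequality~\eqref{eq:supply} applies to all sequences $s_1\ge\dots\ge s_j>a$. As $N_T(s_i)\le qN_X(s_i)$, Lemma~\ref{lem:slots} shows that at most $Z$ slots of the first $j$ copies are empty.

Next, integrate~\eqref{eq:supply} over the constant sequences $s_1=\dots=s_j=s$ with $s\in(0,a]$. This yields
\begin{align*}
\sum_{i=1}^jV_{B_i}(a)&\ge(1-2\eps)\,jp\,V_X(a)-aZ\\
&\ge jV_T(a)+j\eps p\,V_X(a)-aZ&&\text{(Lemma~\ref{lem:round})}\\
&\ge jV_T(a)+2a\size(X)-aZ&&\text{(by~\eqref{eq:grain} and the choice of $R$)}\\
&\ge jV_T(a)+ajk .
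\end{align*}
By Lemma~\ref{lem:demands}, all $jk$ bins of the first $j$ copies have their demands met. At most $Z$ of them have an empty slot, and all others are covered.
\end{proof}

\subsection{The Optimum of a Sample}

Before applying Lemma~\ref{lem:struct} to the algorithm, we apply it with $X=I$ to show that a random prefix can cover nearly its share of the bins.

\begin{lemma}\label{lem:sample}
Let $A$ consist of the first $m$ items, and let $\mu:=(m/n)\,\OPT$. Then
\[
\E[\OPT(A)]\ge\mu-O\bigl(\sqrt\mu+\log^2\OPT\bigr).
\]
\end{lemma}
\begin{proof}
We may assume $\mu\ge16$. Apply Lemma~\ref{lem:struct} to an optimal cover of $I$ with $p=m/n=\mu/\OPT$ and $\eps=1/\sqrt\mu$. By~\eqref{eq:size}, we have $R=O(\OPT^2)$. Run the template on the single block $A$. Inequality~\eqref{eq:supply} holds with $Z:=\max_s\bigl((1-2\eps)pN_I(s)-N_A(s)\bigr)$, and $\E[Z]\le1/(4\eps)$ by Lemma~\ref{lem:drift}. The run only uses items of $A$, so $\OPT(A)\ge(1-3\eps)\mu-O(\log^2\OPT)-Z$. Taking expectations gives the claim.
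\end{proof}

\subsection{Optimal Ratio Through Gradual Release}

With several blocks, Inequality~\eqref{eq:supply} involves a different threshold for each block. Applying Lemma~\ref{lem:drift} to each block separately would give an error of order $j/\eps$, which is too large. The next lemma does better by using that the thresholds are monotone.

\begin{lemma}\label{lem:stair}
Let $B_1,\dots,B_j$ be the items that arrive in $j$ fixed disjoint sets of $b$ positions each. Let $\eps\in(0,1]$, and let $M$ and $L$ be positive integers with $2^L>\max\{M,j\}$. Then
\[
\Gamma:=\max_{s_1\ge\dots\ge s_j>0}\ \sum_{i=1}^j\Bigl((1-\eps)\min\Bigl\{M,\frac bnN_I(s_i)\Bigr\}-N_{B_i}(s_i)\Bigr)
\]
satisfies $\E[\Gamma]\le110L^4/\eps+2j$.
\end{lemma}
\begin{proof}
Rank the items of $I$ by nonincreasing size, breaking ties in a fixed way. Let $u:=\lceil n/b\rceil$ and $\beta:=ub/n\in[1,2]$. Given $s_1\ge\dots\ge s_j$, define
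\[
h_i:=\min\{M,\lfloor N_I(s_i)/u\rfloor\}\qquad\text{and}\qquad H:=\beta\sum_{i=1}^jh_i .
\]
Then $0\le h_1\le\dots\le h_j<2^L$, every item of rank at most $uh_i$ has size at least $s_i$, and
\begin{equation}\label{eq:H}
H\ge\sum_{i=1}^j\min\Bigl\{M,\frac bnN_I(s_i)\Bigr\}-2j .
\end{equation}

For an integer $0\le h<2^L$, let $h^{(\ell)}$ arise from $h$ by keeping its $\ell$ leading binary digits, counted from the leading one, and setting all others to zero. In particular, $h^{(0)}=0$ and $h^{(L)}=h$. For $\ell\ge1$, the map $h\mapsto h^{(\ell)}$ is nondecreasing and takes at most $L2^\ell$ values. Moreover, $h^{(\ell)}$ determines $h^{(\ell-1)}$, and
\begin{equation}\label{eq:digits}
h^{(\ell)}-h^{(\ell-1)}\le2^{1-\ell}h\qquad\text{and}\qquad h-h^{(\ell)}\le2^{1-\ell}h .
\end{equation}

Let $Y_\ell$ be the sum, over all $i$, of the number of items in $B_i$ whose rank lies in $(uh_i^{(\ell-1)},uh_i^{(\ell)}]$. This variable has the form required in (F3), and by~\eqref{eq:digits},
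\[
\E[Y_\ell]=\beta\sum_{i=1}^j\bigl(h_i^{(\ell)}-h_i^{(\ell-1)}\bigr)\le2^{1-\ell}H .
\]
It depends on the thresholds only through the nondecreasing sequence $(h_i^{(\ell)})_i$. Such a sequence is determined by the multiplicities of its values, so there are at most $(j+1)^{L2^\ell}\le\exp(2^\ell L^2)$ of them. We apply (F3) with $x=3\cdot2^\ell L^2$ and take a union bound over all sequences and all $\ell$. Except with probability $\sum_{\ell\ge1}2\exp(-2^{\ell+1}L^2)\le4e^{-4L^2}$, we have
\begin{equation}\label{eq:level}
Y_\ell\ge\E[Y_\ell]-5L\sqrt H-6\cdot2^\ell L^2
\end{equation}
for all $1\le\ell\le L$ and all choices of thresholds.

Assume that~\eqref{eq:level} holds, and let $\ell^*:=\min\{L,\lceil\log(4/\eps)\rceil\}$. Then $2^{\ell^*}\le8/\eps$. By~\eqref{eq:digits} and $h^{(L)}=h$, we also have $h_i^{(\ell^*)}\ge(1-\eps/2)h_i$. Therefore,
\[
\sum_{i=1}^jN_{B_i}(s_i)\ge\sum_{\ell=1}^{\ell^*}Y_\ell
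\ge\Bigl(1-\frac\eps2\Bigr)H-5L^2\sqrt H-\frac{96L^2}\eps
\ge(1-\eps)H-\frac{109L^4}\eps ,
\]
where the last step uses $5L^2\sqrt H\le\eps H/2+25L^4/(2\eps)$. Together with~\eqref{eq:H}, this gives $\Gamma\le109L^4/\eps+2j$. Since $\Gamma\le jM\le4^L$ always holds, the exceptional event contributes at most $4^{L+1}e^{-4L^2}\le1$ to the expectation.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} is deterministic, runs in polynomial time, does not use $n$, and satisfies
\[
\E[\ALG]\ge\OPT-O\bigl(\sqrt{\OPT}\,\log^2\OPT\bigr)
\]
on every instance. In particular, its random-order ratio is $1$.
\end{theorem}
\begin{proof}
Only the inequality needs a proof. Consider the phase that starts after $m<n$ items. It contains $\tau m$ items, where $\tau:=\min\{1,(n-m)/m\}$. Define
\[
\mu:=\frac mn\,\OPT\qquad\text{and}\qquad w:=\frac mn\size(I)\ge\mu .
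\]
We call the phase \emph{long} if $w\ge2^{17}$. Let $G$ be the number of bins covered in the phase. We show that every long phase satisfies
\begin{equation}\label{eq:phase}
\E[G]\ge\tau\mu-O\bigl(\sqrt w\log^2w+\log^2\OPT\bigr).
\end{equation}

Let $\kappa$ be the value of the fractional cover of $A$. For the analysis, we define $\kappa$ in this way also when the algorithm discards the phase. Let $\mathcal E$ be the event that $|\size(A)-w|\le w/2$. By (F1), $\size(A)$ has variance at most $w$. Hence $\Pr[\neg\mathcal E]\le4/w$, and
\begin{equation}\label{eq:bad}
\E[\kappa\,\mathbf 1_{\neg\mathcal E}]\le\E[\size(A)\,\mathbf 1_{\neg\mathcal E}]\le w\Pr[\neg\mathcal E]+\E\,|\size(A)-w|\le4+\sqrt w .
\end{equation}
On $\mathcal E$, the phase is not discarded, and $K$ takes at most two values, both of order $\sqrt w$.

Fix one of these values $K$. It determines $J$, $\eps$, $p=1/J$, the block length $b=m/J$, and the number $j=\lfloor\tau J\rfloor$ of completed blocks. It thereby also determines the positions of $B_1,\dots,B_j$; let $B$ be the union of these blocks. We define the following variables on the whole probability space, without conditioning on the value chosen by the algorithm:
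\[
\Delta:=\max_{s>0}\Bigl(N_A(s)-(1+\eps)\frac mnN_I(s)\Bigr),\qquad
\Gamma_0:=\max_{s>0}\Bigl((1-\eps)\frac{jb}nN_I(s)-N_B(s)\Bigr).
\]
Further, let $\Gamma$ be the variable of Lemma~\ref{lem:stair} for $M=8K^4$ and $L=4\log K+4$, and set $Z_K:=\Delta+\Gamma_0+\Gamma$. By Lemmas~\ref{lem:drift} and~\ref{lem:stair},
\begin{equation}\label{eq:Z}
\E[Z_K]=O(L^4/\eps+K)=O(K\log^2K).
\end{equation}

Now suppose that the algorithm chooses this value $K$. Then $\size(A)<4K^2$, and so $R\le8K^4=M$. We verify~\eqref{eq:supply} with $X=A$ and $Z=Z_K$. Since $(1-2\eps)(1+\eps)\le1-\eps$, the definition of $\Delta$ gives
\begin{equation}\label{eq:compare}
(1-2\eps)\,pN_A(s)\le(1-\eps)\frac bnN_I(s)+p\Delta\qquad\text{for all }s>0 .
\end{equation}
As $jp\le1$, this proves~\eqref{eq:supply} for constant sequences, even with $Z=\Delta+\Gamma_0$. If instead $N_A(s_j)<R$, then $N_A(s_i)<M$ for all $i$. For $s=s_i$, we may therefore replace $\frac bnN_I(s)$ in~\eqref{eq:compare} by its minimum with $M$. Summing over $i$ proves~\eqref{eq:supply} with $Z=\Delta+\Gamma$.

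Lemma~\ref{lem:struct} thus applies. Using $jp\ge\tau-1/K$ and $\kappa<4K^2$, we obtain
\[
G\ge(1-3\eps)\,jp\kappa-O(j\log^2R)-Z_K\ge\tau\kappa-O(K\log^2K)-Z_K .
\]
We take the expectation on $\mathcal E$, bounding the last term by the sum of the at most two nonnegative variables $Z_K$. With~\eqref{eq:bad} and~\eqref{eq:Z}, this gives $\E[G]\ge\tau\,\E[\kappa]-O(\sqrt w\log^2w)$. Inequality~\eqref{eq:phase} now follows from~\eqref{eq:kappa} and Lemma~\ref{lem:sample}.

It remains to sum over the phases. The terms $\tau\mu$ add up to $(1-1/n)\OPT\ge\OPT-1$. The value $w$ doubles from one phase to the next, so the phases that are not long account for at most $2^{18}$ of this sum. By~\eqref{eq:size}, we always have $w\le2\,\OPT+1$, and there are $O(\log\OPT)$ long phases. Their error terms add up to $O(\sqrt{\OPT}\log^2\OPT+\log^3\OPT)$, which proves the theorem.
\end{proof}

An i.i.d.\ sequence is in uniformly random order once we condition on its multiset of items. This gives the following consequence.

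\begin{corollary}
If the items are drawn i.i.d.\ from an unknown distribution on $(0,1]$, then Algorithm~\ref{alg} satisfies $\E[\ALG]\ge(1-o(1))\,\E[\OPT]$ as $\E[\OPT]\to\infty$, uniformly over all distributions and all $n$.
\end{corollary}

\section{The Optimal Loss for Known $n$}\label{sec:known}

We now give the algorithm the number of items in advance. In this case, we obtain matching bounds.

\begin{theorem}\label{thm:known}
If $n$ is known, there is a deterministic polynomial-time algorithm with $\E[\ALG]\ge\OPT-O(\sqrt{\OPT})$ on every instance. Conversely, for every randomized online algorithm that knows $n$, there are instances with arbitrarily large $\OPT$ and sizes in $\{1/4,1/3,3/4\}$ on which $\E[\ALG]\le\OPT-\Omega(\sqrt{\OPT})$.
\end{theorem}

We start with the algorithm. Knowing $n$, we can arrange the phases so that none of them is cut short. One block per phase then suffices, and Lemma~\ref{lem:stair} is no longer needed.

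\begin{proof}[Proof (Algorithm)]
We change Algorithm~\ref{alg} in two ways. First, $m$ runs through the positive values $\lfloor n/2^i\rfloor$, $i\ge1$, in increasing order. The phase for $m$ consists of the items at positions $m+1,\dots,2m$. These phases are disjoint, and items outside of them are discarded. Second, we set $J:=1$ and $\eps:=1/K$.

Consider a long phase, with the notation of the proof of Theorem~\ref{thm:main}. Now $\tau=j=p=1$. Every sequence of thresholds has length one and is thus constant. By~\eqref{eq:compare}, Inequality~\eqref{eq:supply} holds with $Z_K:=\Delta+\Gamma_0$, and Lemma~\ref{lem:drift} gives $\E[Z_K]\le K$. On $\mathcal E$, we have $\kappa<4K^2$ and $R\le8K^3$, so Lemma~\ref{lem:struct} yields
\[
G\ge(1-3/K)\,\kappa-O(\log^2K)-Z_K\ge\kappa-O(K)-Z_K .
\]
As before, \eqref{eq:kappa}, \eqref{eq:bad}, and Lemma~\ref{lem:sample} imply $\E[G]\ge\mu-O(\sqrt w+\log^2\OPT)$.

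The value $w$ at least doubles from one phase to the next. So the errors of the long phases add up to $O(\sqrt{\OPT}+\log^3\OPT)=O(\sqrt{\OPT})$, and the values $\mu$ of the other phases add up to $O(1)$. Finally, $\sum_{i\ge1}\lfloor n/2^i\rfloor\ge n-\log(n+1)$. Since $\OPT\le n$, the values $\mu$ of all phases add up to at least
\[
\OPT-\frac{\OPT\log(n+1)}n\ge\OPT-O(\sqrt{\OPT}).\qedhere
\]
\end{proof}

We turn to the impossibility. Call the items of sizes $1/4$, $1/3$, and $3/4$ \emph{small}, \emph{medium}, and \emph{large}, respectively. If large items are in surplus, each medium item should get a bin of its own and be completed by a large item. If small items are in surplus, the medium items should be grouped in triples. We make medium items so rare that both cases remain likely after half of the input.

\begin{proof}[Proof (Impossibility)]
Let $n$ be even and large. Draw the items independently: Each is medium with probability $1/\sqrt n$, and otherwise small or large with equal probability. Let $f$ be the number of medium items, and let $d$ be the number of large items minus the number of small items. Write $f=f_1+f_2$ and $d=d_1+d_2$ according to the two halves of the input. Fix an algorithm, and let $D$ be the number of bins that contain a medium item after the first half. We bound the loss in two situations.

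First, suppose that $d\ge f$. Pair each small or medium item with a large one, and pair the remaining large items among themselves. This shows $\OPT\ge n/2$. Define the \emph{excess} of a bin of the algorithm as its number of items, minus $2$ if it is covered. All excesses are nonnegative, and they sum to $n-2\,\ALG$. A bin with $k\ge2$ medium items has excess at least $(k-1)/2$, because it needs at least $\max\{3,k\}$ items to be covered. The sum of $k-1$ over all bins with a medium item equals $f_1-D$ after the first half and never decreases. Hence
\begin{equation}\label{eq:plus}
\OPT-\ALG\ge\frac{f_1-D}4\qquad\text{if }d\ge f .
\end{equation}

Second, suppose that $d\le0$. Pair each large item with a small one, and group the remaining small items in fours and the medium items in threes. This shows $\OPT\ge\size(I)-2$. Define the \emph{waste} of a bin of the algorithm as its total size, minus $1$ if it is covered. The wastes are nonnegative and sum to $\size(I)-\ALG$. The total size of a bin with one or two medium items is a positive multiple of $1/12$ other than $1$, so its waste is at least $1/12$. At most $f/3$ bins have three or more medium items, so at least $D-f/3$ bins end up with one or two. Hence
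\begin{equation}\label{eq:minus}
\OPT-\ALG\ge\frac{D-f/3}{12}-2\qquad\text{if }d\le0 .
\end{equation}

Now consider the events
\begin{align*}
\mathcal F&:=\{0.49\sqrt n\le f_1\le0.51\sqrt n,\ |d_1|\le\sqrt n\},\\
\mathcal F_+&:=\{f_2\le0.51\sqrt n,\ d_2\ge3\sqrt n\},\\
\mathcal F_-&:=\{f_2\le0.51\sqrt n,\ d_2\le-\sqrt n\}.
\end{align*}
As $n\to\infty$, each $f_i/\sqrt n$ tends to $1/2$ in probability, and each $d_i/\sqrt n$ tends in distribution to a centered normal variable with variance $1/2$. For large $n$, each of the three events therefore has probability at least some absolute constant $c>0$. Moreover, $\mathcal F_+$ and $\mathcal F_-$ are independent of the first half and of the random choices of the algorithm.

Condition on these choices and on a first half in $\mathcal F$. This fixes $D$. If $D\le0.41\sqrt n$, then on $\mathcal F_+$ we have $d\ge2\sqrt n\ge f$, and the loss is at least $0.02\sqrt n$ by~\eqref{eq:plus}. If $D>0.41\sqrt n$, then on $\mathcal F_-$ we have $d\le0$ and $f/3\le0.34\sqrt n$, and the loss is at least $0.005\sqrt n-2$ by~\eqref{eq:minus}. The loss is never negative, so
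\[
\E[\OPT-\ALG]\ge c^2\,(0.005\sqrt n-2).
\]
Given the multiset of items, their order is uniformly random. Some fixed instance therefore has expected loss $\Omega(\sqrt n)$ in random order. It satisfies $\lfloor n/4\rfloor\le\OPT\le n$, and the claim follows.
\end{proof}

\section{Conclusion}

Random order removes the factor of $2$ between online and offline bin covering entirely, without any assumption on the sizes or the number of items. What remains is an additive loss of order $\sqrt{\OPT}$ when the number of items is known.

When it is unknown, our bounds on the loss differ by a factor of $\log^2\OPT$. We have not optimized the chaining argument, and sharper estimates for up-right matchings may reduce this factor. Shor's lower bound for online bin packing with an unknown number of items~\cite{Shor86} suggests that it cannot be removed altogether. Determining the right power of the logarithm remains open.

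\end{document}
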